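# On the Delay of Information Processing Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the information processing systems of Massoulié and Xu, heterogeneous experts perform noisy inspections to classify a stream of jobs. Those authors found the capacity to first order as the error probability tends to zero, and asked about delay. We determine the order of the optimal delay at fixed error levels. For all outcome distributions in their model, every prior, and almost every choice of inspection rates and error tolerances, the minimum mean delay at load $1-\varepsilon$ is $\Theta(\ln(1/\varepsilon))$. A policy that applies the same test to every job has delay $\Omega(1/\varepsilon)$. The improvement comes from a structure theorem for Chernoff's sequential design of experiments: with finitely many outcomes, the frontier of achievable sample sizes and error probabilities is flat almost everywhere. For all remaining rates and tolerances, we determine the optimal delay up to a polylogarithmic factor in terms of the shape of this frontier.

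## 1. Introduction

A crowd-sourcing platform or a diagnostic laboratory must decide who examines each case, and when the evidence suffices. Massoulié and Xu (2016) model such an operation as an *information processing system*. Jobs with hidden labels arrive over time. An inspection occupies an expert and returns a noisy outcome, whose law depends on the label and on the expert's type. Each job must leave with a classification that meets a given error tolerance.

Their theorem identifies how many experts keep the system stable as the tolerance vanishes. They leave open both delay and the case of a fixed tolerance. This paper addresses the two together:

> *At a given accuracy, how long must jobs wait when the system runs close to capacity?*

An ordinary queue at load $1-\varepsilon$ has delay of order $1/\varepsilon$. Here, however, the operator chooses how much work each job receives, and can let that choice follow the traffic.

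**Preview of main result.** Let $W^*$ be the minimum mean delay among policies that meet the tolerances for every job. We prove that

$$W^*=\Theta\big(\ln(1/\varepsilon)\big),\qquad\text{as }\varepsilon\to0,$$

for almost all inspection rates and tolerances. The tolerances may constrain the overall error probability, or each label separately. The numbers of labels, expert types and outcomes are arbitrary. Some exceptional set is unavoidable, since there are tolerances at which every policy has delay $\Omega(1/\varepsilon)$. A second theorem covers all parameters, up to a polylogarithmic factor.

There are two main difficulties. The first is statistical. Near capacity only optimal tests are affordable, so the operator needs several tests that are all exactly optimal and yet load the experts differently. Optimal tests solve an infinite-horizon dynamic program with no explicit solution, and there is no evident reason for such ties. We show that they almost always occur.

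The second difficulty is operational. A job's next inspection is unknown until its previous outcome arrives, so one pool of experts can starve while its future work waits elsewhere. All pools must be kept busy with probability $1-O(\varepsilon)$ using logarithmically many jobs.

### 1.1. Related Research

The single-job problem is that of Chernoff (1959). Its small-error asymptotics were refined by Keener (1984), Lalley and Lorden (1986), and Peng and Cheng (2026). We instead study the exact frontier at fixed errors. With a bounded horizon that frontier is polyhedral, as in Smallwood and Sondik (1973). This does not settle the unbounded case, because a limit of polyhedra can be strictly convex.

Alizamir et al. (2013) adapt diagnostic accuracy to congestion, with one server and two labels. Shah et al. (2017) give throughput-optimal policies for a related expert system with uncertain task types.

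The principle that the local shape of a cost function governs delay comes from wireless scheduling. Berry and Gallager (2002) found a square-root law for strictly convex costs, and Neely (2007) a logarithmic law for piecewise linear ones. Vineeth and Mukherji (2013) study such tradeoffs for a controlled $M/M/1$ queue. Spencer et al. (2014) obtain a logarithmic law for online admission control. In these works the shape is part of the model, whereas our main task is to discover it.

Our main policy is a window flow control, analyzed through the product form of Baskett et al. (1975) and Kelly (1979). Walton (2009) and Anselmi et al. (2013) study bottlenecks in such closed networks.

## 2. Model and Metrics

### 2.1. The Model

Jobs arrive to an initially empty system as a Poisson process of rate $\lambda$. Their labels $H_i$ are i.i.d., with a strictly positive law $\pi$ on a finite set $\mathcal H$.

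There are $m_k\ge1$ experts of type $k\in\{1,\dots,K\}$. A type-$k$ inspection is non-preemptive and takes an exponential time of rate $\mu_k$. On a job of label $h$, it returns an independent outcome with law $p(h,k,\cdot)$ on a finite set $\mathcal X$. Several experts may inspect a job at once. Put $s_k=m_k\mu_k$ and $s=(s_k)$.

We realize the durations by giving each expert an independent Poisson clock, with an inspection ending at her next ring. The arrival times and the clocks together form the *traffic*. An expert may also take a *vacation*, which lasts until her next ring.

### 2.2. Conditions on Outcome Distributions

We keep the two conditions of Massoulié and Xu.

1. For $h\neq l$, some $k$ has $p(h,k,\cdot)\ne p(l,k,\cdot)$.
2. For each $k$, the laws $p(h,k,\cdot)$ have a common support.

We discard any type whose outcome law does not depend on the label, since its outcomes can be simulated.

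### 2.3. Inspection Policies and Performance Metrics

A policy assigns inspections and releases jobs with classifications $\widehat H_i$. It may use the past, randomization, and all model parameters, including $\pi$ and $\lambda$.

Fix a partition of $\mathcal H$ into $J$ groups, and let $\delta\in(0,1)^J$. A policy is **$\delta$-accurate** if

$$\mathbb P(\widehat H_i\ne H_i\mid H_i\in G)\le\delta_G\qquad\text{for every job }i\text{ and group }G.$$

A job that never leaves counts as an error. A single group gives the overall error probability. Singleton groups with a common tolerance give the criterion of Massoulié and Xu.

Let $Q(t)$ be the number of jobs present. Following Little's law, the **delay** of a policy is

$$W=\limsup_{t\to\infty}\frac1{\lambda t}\int_0^t\mathbb E\,Q(u)\,du .$$

Let $W^*$ be its infimum over $\delta$-accurate policies.

A *test* treats a single job. It chooses inspections sequentially, possibly at random, then stops and declares a label. Its *profile* is $x=(n,e)\in\mathbb R^{K}\times\mathbb R^J$. Here $n_k$ is the mean number of type-$k$ inspections under $\pi$, and $e_G$ is the error probability given $H\in G$. A test is *finite* if it is a finite mixture of finite decision trees. The **achievable region** is

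$$\mathcal A=\text{closure of }\{x' : x'\ge x\text{ for the profile }x\text{ of some finite test}\}.$$

It is convex. By truncation, it contains the profile of every test of finite mean length.

We assume throughout that $\delta$ is *nontrivial*, meaning $(0,\delta)\notin\mathcal A$, so that blind guessing does not suffice. Define

$$x_\lambda=(s/\lambda,\delta),\qquad \lambda^*=\max\{\lambda:x_\lambda\in\mathcal A\}\in(0,\infty),\qquad x^*=x_{\lambda^*}.$$

This is the usual static description of capacity. Section 7 confirms that finite delay requires $\lambda\le\lambda^*$. We write $\lambda=(1-\varepsilon)\lambda^*$.

The symbols $\kappa$ and $C$ denote positive constants that may change from line to line. They may depend on the system and on $\delta$, but not on $\varepsilon$ or the policy. The unit vectors of $\mathbb R^K$ are $\mathbf u_k$, and $\mathbf 1$ is a vector of ones.

## 3. An Example

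Take two equally likely labels, one group, and one expert type, which reports the wrong label with probability $q<1/4$.

Charge $c\in[q,\frac12-q]$ per inspection and $1$ per error. Inspecting exactly once is then optimal. Indeed, guessing costs $\frac12\ge c+q$. After one inspection, stopping costs $q$ and continuing costs at least $c$. Hence

$$cn+e\ge c+q\qquad\text{for all }(n,e)\in\mathcal A,\ c\in[q,\tfrac12-q].\tag{1}$$

If $q<\delta<\frac12$, then $x^*$ lies inside the boundary segment from $(0,\frac12)$ to $(1,q)$. The operator can skip inspections when the queue is long and perform them when it is short, at no cost in capacity. If $\delta=q$, then $x^*=(1,q)$ is a corner, and this freedom disappears.

## 4. Main Results

**Theorem 4.1.** *Fix the outcome distributions, the prior, the groups, and the numbers $m_k$. Among the pairs $(\mu,\delta)$ with $\delta$ nontrivial, there is an open set of full Lebesgue measure on which*

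$$\kappa\ln(1/\varepsilon)\le W^*\le C\ln(1/\varepsilon)$$

*for all sufficiently small $\varepsilon$. The upper bound is attained by a policy that never holds more than $C\ln(1/\varepsilon)$ jobs. The lower bound holds without exception.*

The theorem rests on a result that involves no queueing. Call a boundary point of $\mathcal A$ **flat** if $\mathcal A$ coincides with a half-space near it. Call it *efficient* if it minimizes $y\cdot x$ over $\mathcal A$ for some strictly positive $y$.

**Theorem 4.2.** *Almost every efficient point of $\mathcal A$, with respect to surface measure, is flat.*

To treat all parameters, define the **width**

$$\tau=\max\{t:\ \text{for each }k\text{ there is }v_k\in\mathbb R^J\text{ with }x_\lambda\pm(t\mathbf u_k,v_k)\in\mathcal A\}.$$

It measures how far the load on each pool can be moved up and down with no average loss of accuracy. The set $\{w:x_\lambda\pm w\in\mathcal A\}$ is a translate of the region introduced by Macbeath (1952).

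**Theorem 4.3.** *For every $\mu$, every nontrivial $\delta$, and all sufficiently small $\varepsilon$,*

$$\frac{\kappa}{\tau}\le W^*\le\frac{C\ln^8(1/\varepsilon)}{\tau}.$$

*A policy that is $\delta$-accurate conditionally on the traffic has $W\ge\kappa/\varepsilon$.*

The last statement covers every policy that applies a fixed test to each job, however it schedules the inspections.

The exceptional set in Theorem 4.1 cannot be removed. In Section 3 with $\delta=q$, Eq. (1) gives $|c\tau+v_1|\le C\varepsilon$ for two different values of $c$. Thus $\tau\le C\varepsilon$ and $W^*\ge\kappa/\varepsilon$.

A tolerance common to all labels confines $\delta$ to a line, so it needs a separate statement. Call a system *symmetric* if $\pi$ is uniform and a finite group acts on $\mathcal X$, and transitively on $\mathcal H$, with $p(gh,k,gx)=p(h,k,x)$. An example is the crowd-sourcing model with equally likely labels in which each type has its own reliability and errs uniformly.

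**Corollary 4.4.** *Let every label have the same tolerance $\delta\in(0,1)$. For almost every nontrivial $(\mu,\delta)$,*

$$W^*=O\big(\varepsilon^{-1/2}\ln^8(1/\varepsilon)\big).$$

*If the system is symmetric, then $W^*=\Theta(\ln(1/\varepsilon))$ for almost every such pair.*

## 5. Proof Overview and Preliminaries

### 5.1. The Main Ideas

A vector $y=(c,\theta)\ge0$ puts prices on inspections and errors. Write $\omega_h=\theta_G/\pi(G)$ for $h\in G$. A test with random count vector $N$ and profile $x$ then has expected cost

$$y\cdot x=\mathbb E\big[c\cdot N+\omega_H\mathbb I(\widehat H\ne H)\big].\tag{2}$$

The first lemma says that every pool and every tolerance is binding at capacity.

**Lemma 5.1.** *If $y\ne0$ and $x^*$ minimizes $y\cdot x$ over $\mathcal A$, then $y$ is strictly positive. In particular, $x^*$ is efficient.*

The second turns the width into a menu of tests. Both are proved in Appendix A.

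**Lemma 5.2.** *For small $\varepsilon$, we have $\kappa\varepsilon\le\tau\le\min_k s_k/\lambda$. Moreover, there are finite tests $T_0,\dots,T_K$, each using at most $M\le C\ln(1/\varepsilon)$ inspections, whose profiles $(n^j,e^j)$ satisfy*

$$n^0=\frac s\lambda-\frac{\tau}{2K}\mathbf 1,\qquad n^j=\frac s\lambda+\frac{\tau}{2K}\mathbf u_j\ \ (j\ge1),\qquad \frac1{K+1}\sum_{j=0}^Ke^j\le\delta-\kappa\varepsilon\mathbf 1 .$$

Used equally often, these tests load every pool fully and leave a small margin in accuracy. When $x^*$ is flat, their loads stay well separated as $\varepsilon\to0$. A fixed stock of tokens can then balance all pools at once.

Flatness comes from comparing two rates. After $n$ inspections only polynomially many posteriors are possible, while an optimal test lasts that long with exponentially small probability. So all the curvature created beyond depth $n$ is dominated by one convex function with a tiny Lipschitz constant. A volume argument shows that this leaves no room for curved parts of the frontier.

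### 5.2. Proof Outline

Section 6 defines the token policy, and Section 7 proves the lower bounds. Section 8 proves Theorem 4.2. Section 9 analyzes the policy, and Section 10 assembles the results. Appendix B gives the policy for the upper bound in Theorem 4.3.

## 6. Design of the Inspection Policy

Take the tests of Lemma 5.2. Regard the expert pools as stations $1,\dots,K$, and add a station $0$ that stores free tokens. Put $s_0=\lambda$, $n^j_0=1$, and

$$P_{jk}=\frac{\lambda n^j_k}{(K+1)s_k},\qquad 0\le j,k\le K.$$

Each column of $P$ is a probability vector. Given an integer $b$, create $B_j=\sum_k\lceil bP_{jk}\rceil$ tokens of color $j$. Their total $B$ is at most $(K+1)(b+K+1)$.

*Workload.* An arriving job takes a free token uniformly at random. If the token has color $j$, the job undergoes $T_j$. If no token is free, the job leaves at once with an arbitrary label.

*Expert actions.* Whenever its test calls for a type-$k$ inspection, the job joins the tail of queue $k$. That queue is served first-come-first-served.

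*Departure rules.* When its test stops, the job leaves with the declared label and returns its token.

*Initialization.* The *route* of a job is the sequence of stations it visits. For the analysis, regard the route as drawn when the job takes its token. The ordered queues, colors and remaining routes then form a finite Markov chain. Let $\nu$ be its product-form stationary law, recalled in Section 9.

At time $0$, draw a state from $\nu$ and apply one arrival to it. All jobs in the resulting state are fictitious. Their routes are simulated, and their inspections are vacations.

This start makes every real job see the law $\nu$. To check this, write the generator as $\mathcal L+\lambda(\mathcal J-I)$, where $\mathcal J$ is the arrival kernel. Stationarity gives

$$\nu=\nu\mathcal J\,\lambda(\lambda I-\mathcal L)^{-1}.$$

The right side is the law obtained from $\nu$ by one arrival followed by one interarrival time.

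## 7. Lower Bound on Optimal Delay

**Proposition 7.1.** *For small $\varepsilon$, every $\delta$-accurate policy satisfies (a) $W\ge\kappa\ln(1/\varepsilon)$ and (b) $W\ge\kappa/\tau$. If it is $\delta$-accurate conditionally on the traffic, then (c) $W\ge\kappa/\varepsilon$.*

*Proof.* We may assume $\bar Q=\lambda W<\infty$. Fix $y=(c,\theta)$ as in Lemma 5.1, and put $\bar\theta=\sum_G\theta_G/\pi(G)$.

Fix $L>0$. Let $t_0$ be uniform on $[0,L]$, independently of the system, and put $t_j=t_0+jL$. Window $j$ is $(t_j,t_{j+1}]$, for $0\le j<n$. Then

$$\sum_{j\le n}\mathbb E\,Q(t_j)\le n\bar Q+o(n).$$

We let $n\to\infty$ along a subsequence on which $\mathbb E\,Q(t_n)$ is bounded. Let $\mathcal T$ be the $\sigma$-field of the traffic and $t_0$. Let $S_j\in\mathbb Z_+^K$ count the rings of each type in window $j$.

We use the following accounting device. To *cut* a job at a given time is to ignore its later inspections and, if it is still present, to credit it with a fixed label. Cutting times are at most $t_n$. Whether to cut at time $t$ may depend on $\mathcal T$ and on the history up to $t$.

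Conditionally on $\mathcal T$, the profile $x_i$ of a cut job belongs to $\mathcal A$. Indeed, a tester holding only that job can simulate the policy and all other jobs, performing a real inspection whenever one is completed on this job. The number of rings bounds the length of this test.

The set of jobs arriving in the windows differs from $\{1,\dots,\lfloor\lambda nL\rfloor\}$ by $o(n)$ jobs in expectation. Their uncut error vectors therefore have expected sum at most $\lambda nL\delta+o(n)$. Summing $y\cdot x_i\ge y\cdot x^*$ over these jobs gives

$$\mathbb E[c\cdot(\text{counted inspections})]\ge(1-\varepsilon)nL\,c\cdot s-\bar\theta\,\mathbb E[\text{jobs cut while present}]-o(n).\tag{3}$$

**(a)** Put $q=2\bar Q+1$. Call window $j$ *quiet* if $Q(t_j)\le q$ and no job arrives in it. By Markov's inequality, the expected fraction $\gamma$ of quiet windows is at least $e^{-\lambda L}/2$ for large $n$.

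Cut all jobs present at the start of each quiet window, and at $t_n$. No counted inspection then ends in a quiet window. Since quietness of window $j$ is independent of $S_j$, Eq. (3) yields

$$(1-\gamma)L\,c\cdot s\ge(1-\varepsilon)L\,c\cdot s-\gamma\bar\theta q-o(1).$$

Choose $L=2\bar\theta q/(c\cdot s)$. Then $\gamma\le2\varepsilon+o(1)$, so $e^{-\lambda L}\le4\varepsilon$. This proves (a). In particular, $\bar Q\ge1$ for small $\varepsilon$.

**(b)** Let $N_j$ count the inspections of the jobs arriving in window $j$, cut at $t_n$. Let $N_j'$ be the same count with the cut at $t_{j+1}$. By Eq. (3),

$$\sum_j\mathbb E\,c\cdot(S_j-N_j')\le Cn(\varepsilon L+\bar Q)+o(n).$$

We have $N_j'\le S_j$, $N_j'\le N_j$, and $\sum_jN_j\le\sum_jS_j$. Since $c>0$, it follows that

$$\sum_j\mathbb E\|N_j-S_j\|_1\le2\sum_j\mathbb E\|S_j-N_j'\|_1\le Cn(\varepsilon L+\bar Q)+o(n).\tag{4}$$

Fix $k$ and put $Z_j=\mathbb I(S_{j,k}>s_kL)-\mathbb P(S_{j,k}>s_kL)$. Then $\mathbb E[Z_jS_j]=\sigma_k\mathbf u_k$, where $\sigma_k=\mathbb E(S_{j,k}-s_kL)^+\ge\kappa\sqrt L$ for $L\ge1$. With all jobs cut at $t_n$, define

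$$x^\pm=\frac1{\lambda nL}\,\mathbb E\sum_j(1\pm Z_j)\sum_{i\text{ arriving in window }j}x_i .$$

The weights are nonnegative. They have total mass one, because $Z_j$ is centered and independent of the number of arrivals in window $j$. Hence $x^\pm\in\mathcal A$.

The midpoint of $x^+$ and $x^-$ is at most $x_\lambda+o(1)$. This step is valid for any $\lambda$, so it also shows that finite delay forces $\lambda\le\lambda^*$.

Let $w^k$ be a limit point of the bounded sequence $(x^+-x^-)/2$. Then $x_\lambda\pm w^k\in\mathcal A$. By Eq. (4), the first $K$ coordinates of $w^k$ are

$$\frac{\sigma_k\mathbf u_k+O(\varepsilon L+\bar Q)}{\lambda L}.\tag{5}$$

Take $L=A^2\bar Q^2$, with $A$ a large constant. If $\varepsilon L>\bar Q$, then $\bar Q>1/(A^2\varepsilon)$. This proves both (b) and (c), since $\tau\ge\kappa\varepsilon$.

Otherwise, the error term in the numerator of Eq. (5) is $O(\sqrt L/A)$. For large $A$, the $K$ vectors in Eq. (5) form a diagonally dominant matrix whose inverse has norm at most $C\sqrt L$. The set $\{w:x_\lambda\pm w\in\mathcal A\}$ is convex and symmetric. Therefore $\tau\ge\kappa/\sqrt L$, which proves (b).

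**(c)** Under conditional accuracy, the error coordinates of $x^-$ are at most $\delta+o(1)$. The inequality $y\cdot x^-\ge y\cdot x^*$ then bounds the inner product of $c$ with the vector in Eq. (5) by $C\varepsilon$. For large $A$, that inner product is at least $\kappa/\sqrt L$. Hence $\bar Q\ge\kappa/\varepsilon$. ∎

## 8. Flatness of the Achievable Region

This section proves Theorem 4.2. Put $d=K+J-1$. Identify the simplex $\Delta=\{y\in\mathbb R_+^{d+1}:\sum_i y_i=1\}$ with its projection onto the first $d$ coordinates, and define on it the convex function

$$f(y)=-\inf_{x\in\mathcal A}y\cdot x .$$

We write $\partial$ for the subdifferential and $\operatorname{ri}$ for the relative interior. A singleton is its own relative interior. We use two published results.

**Monge–Ampère measure** (Figalli 2017, Chapter 2). For a convex function $g$ on an open convex set $\Omega\subset\mathbb R^d$, the formula $\mathcal M_g(E)=\operatorname{vol}\big(\bigcup_{y\in E}\partial g(y)\big)$ defines a Borel measure. If $h$ is also convex, then $\mathcal M_{g+h}\ge\mathcal M_g$.

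**Boundaries of faces** (Larman 1971; Caravenna and Daneri 2010). Let $g:\mathbb R^d\to\mathbb R$ be convex, with conjugate $g^*$. For almost every $z$, the function $g$ is differentiable at $z$ and $z\in\operatorname{ri}\partial g^*(\nabla g(z))$. That is, $z$ is relatively interior to the set on which $g$ agrees with its tangent plane at $z$.

### 8.1. A Decomposition of the Optimal Cost

**Lemma 8.1.** *Let $\Omega=\{y\in\Delta:\min_iy_i>\zeta\}$, where $\zeta>0$. Then $f$ is Lipschitz on $\Omega$. For every $\eta>0$, there are finitely many convex functions $f_\sigma$ and an $\eta$-Lipschitz convex function $U$ on $\Omega$ such that*

$$f=\max_\sigma f_\sigma,\qquad U-f_\sigma\text{ is convex for every }\sigma .\tag{6}$$

*Proof.* Let $V(\nu,y)$ be the infimum of the cost in Eq. (2) over finite tests when the label has law $\nu$, keeping the penalties $\omega_h$ unchanged. Then $f=-V(\pi,\cdot)$.

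Each $V(\nu,\cdot)$ is concave on $\Delta$, with values in $[0,\bar V]$, where $\bar V=1/\min_h\pi_h$. These functions are therefore Lipschitz on $\Omega$, with a constant independent of $\nu$. Splitting a decision tree at its root gives

$$V(\nu,y)=\min\Big\{\min_l\sum_{h\ne l}\nu_h\omega_h,\ \min_k\big[c_k+\mathbb E\,V(\nu',y)\big]\Big\},$$

where $\nu'$ is the posterior after a type-$k$ inspection.

Fix $y\in\Omega$. Starting from $\pi$, always take a minimizing action. Let $N$ be the total number of inspections and $\nu_n$ the posterior after $n$ of them. Put $v_n=\mathbb E[V(\nu_n,y)\mathbb I(N\ge n)]$. Then

$$v_n\ge v_{n+1}+\zeta\,\mathbb P(N\ge n+1),\qquad v_{n+1}\le\bar V\,\mathbb P(N\ge n+1).$$

It follows that $v_n\le\bar V(1+\zeta/\bar V)^{-n}$, and so

$$\mathbb P(N\ge n)\le\gamma_n:=(\bar V/\zeta)(1+\zeta/\bar V)^{-(n-1)}.$$

Now fix $n$. A *prefix* $\sigma$ is a deterministic rule that either declares a label after fewer than $n$ inspections, or is suspended after the $n$th. There are finitely many prefixes.

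The posterior at suspension depends only on the array $r$ that counts how often each pair (type, outcome) occurred. Call this posterior $\nu^r$. There are at most $(n+1)^{K|\mathcal X|}$ possible arrays. Let $\rho_\sigma(r)$ be the probability that $\sigma$ is suspended with array $r$, and put

$$f_\sigma(y)=-\ell_\sigma(y)-\sum_r\rho_\sigma(r)V(\nu^r,y),$$

where the affine function $\ell_\sigma$ is the expected cost incurred within the prefix.

The Bellman equation gives $f_\sigma\le f$, with equality at $y$ for the prefix of the minimizing rule above. So $f=\max_\sigma f_\sigma$ on $\Omega$, even if we keep only the prefixes with $\sum_r\rho_\sigma(r)\le\gamma_n$. For these, Eq. (6) holds with

$$U=-\gamma_n\sum_rV(\nu^r,\cdot).$$

The Lipschitz constant of $U$ is $O\big(\gamma_n(n+1)^{K|\mathcal X|}\big)$, which tends to zero. ∎

### 8.2. Faces of Lower Dimension Are Negligible

**Lemma 8.2.** *Let $f$ be a Lipschitz convex function on an open convex set $\Omega\subset\mathbb R^d$. Suppose that for every $\eta>0$ it has a decomposition as in Lemma 8.1. Then*

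$$\bigcup\{\operatorname{ri}\partial f(y):\ y\in\Omega,\ \dim\partial f(y)<d\}$$

*has Lebesgue measure zero.*

*Proof.* For a compact convex set $F$ with centroid $o$, and $\alpha\in(0,1)$, put $F^\alpha=(1-\alpha)F+\alpha o$. These sets increase to $\operatorname{ri}F$ as $\alpha\downarrow0$. Let $R_\alpha$ be the union of the sets $(\partial f(y))^\alpha$ with $\dim\partial f(y)<d$. Put $N_\alpha=(5d/\alpha)^{d-1}$.

*Step 1: covering one face.* Suppose $\dim F\le d-1$ and $Z$ is dense in $F$. We claim that $F^\alpha$ is covered by at most $N_\alpha$ sets of the form $\alpha F+(1-\alpha)z$, with $z\in Z$.

Translate so that $o=0$. Minkowski's centroid inequality, $-F\subset(\dim F)F$, gives $F\subset F-F\subset dF$. Use the norm on the span of $F$ whose unit ball is $F-F$, and take a maximal $\alpha/(2d)$-separated subset of $Z$. By comparing volumes, it has at most $(1+4d/\alpha)^{d-1}\le N_\alpha$ points.

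Every $x\in F$ is within $\alpha/d$ of one of these points, say $z$. Then

$$(1-\alpha)(x-z)\in(\alpha/d)(F-F)\subset\alpha F,$$

which proves the claim.

*Step 2: the covering sets lie in subdifferentials.* Fix $\eta$ and its decomposition. For a rational probability vector $w$, put

$$g_w=\alpha f+(1-\alpha)\sum_\sigma w_\sigma f_\sigma .$$

The set $\partial f(y)$ is the convex hull of the sets $\partial f_\sigma(y)$ with $f_\sigma(y)=f(y)$. Rational convex combinations of points in these sets are therefore dense in it.

By Step 1, whenever $\dim\partial f(y)<d$, there is a list $\mathcal W$ of at most $N_\alpha$ rational vectors such that

$$(\partial f(y))^\alpha\subset\bigcup_{w\in\mathcal W}\partial g_w(y).\tag{7}$$

There are countably many lists. For each one, the set of $y$ satisfying Eq. (7) is Borel. Indeed, subdifferentials and centroids are Borel maps for the Hausdorff metric, and inclusion of compact sets is a closed relation. Assign each such $y$ to the first list that works. This produces disjoint Borel sets $E_{\mathcal W}$.

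*Step 3: adding volumes.* By Eq. (6), the function $(\alpha f+U)-g_w$ is convex. Hence $\mathcal M_{g_w}\le\mathcal M_{\alpha f+U}$ for every $w$. The outer measure of $R_\alpha$ is therefore at most

$$\sum_{\mathcal W}\sum_{w\in\mathcal W}\mathcal M_{g_w}(E_{\mathcal W})\le N_\alpha\,\mathcal M_{\alpha f+U}(\Omega)\le N_\alpha\,2^d\big(\alpha\operatorname{Lip}(f)+\eta\big)^d .$$

The set $R_\alpha$ does not depend on $\eta$. Letting $\eta\downarrow0$ bounds its outer measure by a constant times $\alpha$. Since $R_\alpha$ increases as $\alpha\downarrow0$, every $R_\alpha$ is null. So is their union. ∎

### 8.3. Proof of Theorem 4.2

Each line parallel to $\mathbf 1$ meets $\mathcal A$ in a closed half-line, whose endpoint is the only boundary point of $\mathcal A$ on that line. Define, for $z\in\mathbb R^d$,

$$g(z)=\min\{t:\ t\mathbf 1-(z,0)\in\mathcal A\},\qquad X(z)=g(z)\mathbf 1-(z,0).$$

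Then $g$ is finite and convex, and $X$ is a locally Lipschitz bijection onto the boundary of $\mathcal A$. For $y\in\Delta$, we have $y\cdot X(z)=g(z)-\sum_{i\le d}y_iz_i$. Thus $f=g^*$ on $\Delta$, and $X(z)$ minimizes $y\cdot x$ exactly when $y\in\partial g(z)$.

Discard the null set of $z$ given by the result on boundaries of faces. Discard also the null sets given by Lemmas 8.1 and 8.2 along a sequence $\zeta\downarrow0$.

Let $z$ be a remaining point with $X(z)$ efficient. Then $y=\nabla g(z)$ is interior to $\Delta$, and $z\in\operatorname{ri}\partial f(y)$. Hence $\dim\partial f(y)=d$. So $g$ is affine near $z$, and $X(z)$ is flat. Finally, the image under $X$ of the discarded set has surface measure zero. ∎

## 9. Accuracy of the Token Policy

**Proposition 9.1.** *Suppose that $\tau$ is bounded away from zero as $\varepsilon\to0$. For a sufficiently large constant $C$ and small $\varepsilon$, the policy of Section 6 with $b=\lceil C\ln(1/\varepsilon)\rceil$ is $\delta$-accurate.*

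*Proof.* The vectors $n^0,\dots,n^K$ are affinely independent, so $P$ is invertible. The pair $(\lambda,\tau)$ stays in a compact subset of $(0,\infty)^2$, so $P^{-1}$ is uniformly bounded. Also, every entry of $P$ is at least $1/(2K+2)$.

The tokens form a closed network with finitely many classes and Markov routing. Stations $k\ge1$ are first-come-first-served, with class-independent exponential service and total rate $\phi_k(q)=\mu_k\min(q,m_k)$. Station $0$ is a processor-sharing station with $\phi_0(q)=\lambda\mathbb I(q>0)$. A token of color $j$ visits station $k$ on average $n^j_k$ times per cycle.

Let $a_{jk}$ be the number of color-$j$ tokens at station $k$, and put $q_k=\sum_ja_{jk}$. By the product-form theorem (Baskett et al. 1975; Kelly 1979, Chapter 3), such a network has a stationary law $\nu$ with

$$\nu(a)\ \propto\ \prod_{k=0}^K\frac{q_k!}{\phi_k(1)\cdots\phi_k(q_k)}\prod_{j=0}^K\frac{(n_k^j)^{a_{jk}}}{a_{jk}!},\qquad\text{subject to }\sum_ka_{jk}=B_j .$$

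Multiply these weights by the constant $(\lambda/(K+1))^B$. Up to a factor between $1$ and $\prod_{k\ge1}m_k^{m_k}/m_k!$, the weight of $a$ becomes

$$\prod_{k=0}^K\Big(q_k!\prod_{j=0}^K\frac{P_{jk}^{a_{jk}}}{a_{jk}!}\Big).\tag{8}$$

This is a product of multinomial probabilities. At $a_{jk}=\lceil bP_{jk}\rceil$, Stirling's formula shows that it is at least $b^{-C}$ for large $b$.

Suppose instead that some $q_k<b/2$. Since $P^{-1}$ is bounded and $B_j=b(P\mathbf 1)_j+O(1)$, some $j$ has $|B_j-(Pq)_j|\ge\kappa b$. Hence some $k'$ has $|a_{jk'}-q_{k'}P_{jk'}|\ge\kappa b$. As $q_{k'}\le Cb$, Hoeffding's inequality bounds the corresponding factor of Eq. (8) by $2e^{-\kappa b}$. There are polynomially many arrays $a$, so for large $b$,

$$\nu\big(\min_kq_k<b/2\big)\le e^{-\kappa b}.\tag{9}$$

Let $\lambda_j$ be the stationary rate at which color-$j$ tokens are taken. Flow balance and Eq. (9) give

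$$\sum_j\lambda_jn_k^j=\mathbb E_\nu\,\phi_k(q_k)=s_k\big(1-O(e^{-\kappa b})\big),\qquad 0\le k\le K.$$

Since $P^\top\mathbf 1=\mathbf 1$ and $P^{-1}$ is bounded, we obtain $\lambda_j/\lambda=1/(K+1)+O(e^{-\kappa b})$.

Every real job sees the law $\nu$, independently of its own label and outcomes. It therefore undergoes $T_j$ with probability $\lambda_j/\lambda$, and finds no token with probability at most $e^{-\kappa b}$. By Lemma 5.2, its error vector is at most

$$\delta-\kappa\varepsilon\mathbf 1+Ce^{-\kappa b}\mathbf 1 .$$

This is at most $\delta$ for the stated choice of $b$. ∎

## 10. Proofs of the Main Results

**Proof of Theorem 4.1.** The lower bound is Proposition 7.1(a).

Suppose that $x^*$ is flat, with normal $(c,\theta)>0$. For some $t>0$ and all $k$, the points

$$x^*\pm t\Big(\mathbf u_k,\ -\frac{c_k}{\theta\cdot\mathbf 1}\mathbf 1\Big)$$

belong to $\mathcal A$. Since $x_\lambda\ge x^*$, we have $\tau\ge t$. Proposition 9.1 then gives a $\delta$-accurate policy with $Q\le B\le C\ln(1/\varepsilon)$ at all times.

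It remains to describe the parameters for which $x^*$ is flat. They form an open set: for nearby $(s,\delta)$, the ray $\lambda\mapsto(s/\lambda,\delta)$ crosses the same flat piece of the boundary.

Write $X(z)=(n(z),e(z))$ in Section 8.3, and note that $\mathcal A$ does not depend on $(s,\delta)$. If $x^*$ is not flat, then by Lemma 5.1 it equals $X(z)$ for some $z$ in the null set $Z\subset\mathbb R^d$ discarded there. So $(s,\delta)$ lies in the image of $Z\times(0,\infty)$ under

$$(z,\lambda)\mapsto(\lambda n(z),e(z)).$$

This is a locally Lipschitz map between spaces of dimension $d+1$, so the image is null. Since $s_k=m_k\mu_k$, the same holds for $(\mu,\delta)$. ∎

**Proof of Theorem 4.3.** Combine Proposition 7.1(b),(c) with Proposition B.1. ∎

**Proof of Corollary 4.4.** The function $\varphi(n)=\min\{t:(n,t\mathbf 1)\in\mathcal A\}$ is finite and convex on $(0,\infty)^K$. Put $n^*=s/\lambda^*$. By Lemma 5.1, $\varphi(n^*)=\delta$, and the strictly negative vector $-c/(\theta\cdot\mathbf 1)$ is a subgradient at $n^*$.

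By Alexandrov's theorem, a convex function has a second-order expansion at almost every point. The map $(n,\lambda)\mapsto(\lambda n,\varphi(n))$ is locally Lipschitz. Hence $n^*$ is such a point for almost every $(\mu,\delta)$. For small $t$ and $\varepsilon$ we then have

$$\tfrac12\big[\varphi(s/\lambda+t\mathbf u_k)+\varphi(s/\lambda-t\mathbf u_k)\big]\le\delta-\kappa\varepsilon+C(t^2+\varepsilon^2).$$

The right side is at most $\delta$ when $t$ is a small multiple of $\sqrt\varepsilon$. Take $v_k$ to be $\mathbf 1$ times half the difference of the two values of $\varphi$. This gives $\tau\ge\kappa\sqrt\varepsilon$, and Theorem 4.3 applies.

In a symmetric system, modify any test as follows. Draw a uniform group element $g$, apply it to all outcomes, and apply $g^{-1}$ to the declared label. The mean counts are unchanged, and each label's error probability becomes the original overall error probability. Thus $\{(n,t):(n,t\mathbf 1)\in\mathcal A\}$ is the achievable region for a single group.

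By the proof of Theorem 4.1, $\tau$ is then bounded below for almost every $(\mu,\delta)$. Propositions 7.1 and 9.1 finish the proof. ∎

## 11. Concluding Remarks

With finitely many outcomes, almost every operating point admits several optimal tests that load the experts differently. This freedom reduces heavy-traffic delay from order $1/\varepsilon$ to order $\ln(1/\varepsilon)$, and no policy does better.

Three questions remain. First, in asymmetric systems we have not proved the logarithmic law for almost every tolerance *common* to all labels. Theorem 4.2 does not control a prescribed section of $\mathcal A$, and there we have only Theorem 4.3 and the square-root bound. Second, our policies use the prior, whereas that of Massoulié and Xu does not. Third, our constants, and the range of $\varepsilon$ in which the bounds hold, depend on $\delta$. The joint limit $\varepsilon,\delta\to0$ would require estimates on the sizes of the flat pieces.

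## Appendix A. Proofs

### A.1. Proof of Lemma 5.1

Since $\mathcal A$ is closed under increasing coordinates, $y=(c,\theta)\ge0$. If $\theta=0$, guessing costs $0<c\cdot s/\lambda^*$. So $\theta\ne0$.

Take finite tests with profiles at most $x^*+o(1)$. Their costs tend to the minimum. By Markov's inequality, they stop within $R$ inspections with probability at least $1-C/R$. On that event, the common-support condition bounds every posterior probability below by some $\beta_R>0$. We show that a zero coordinate of $y$ would allow a fixed saving on these tests, which is impossible.

Suppose $\theta_G=0$. The tests declare a label in $G$ with probability at least $\pi(G)(1-\delta_G)-o(1)$. For large $R$, they do so within $R$ inspections with probability bounded away from zero. On that event, declare instead a fixed $h$ with $\omega_h>0$. The conditional saving is at least $\beta_R\omega_h$. Hence $\theta>0$.

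Suppose $c_k=0$. When a test stops within $R$ inspections and declares $l$, choose $h$ with $p(h,k,\cdot)\ne p(l,k,\cdot)$. Perform $R'$ more type-$k$ inspections, which are free, and switch to $h$ if their outcomes are more likely under $h$ than under $l$. Labels other than $h$ and $l$ are misclassified either way. So the conditional saving is at least $\beta_R\omega_h-o(1)$ as $R'\to\infty$. Hence $c>0$.

Finally, $x^*$ is a boundary point of a convex set, so a supporting $y\neq0$ exists. ∎

### A.2. Proof of Lemma 5.2

The bound $\tau\le\min_ks_k/\lambda$ holds because counts are nonnegative. Since $s/\lambda\ge(1+\varepsilon)s/\lambda^*$, taking $v_k=0$ gives $\tau\ge\kappa\varepsilon$.

Fix a finite test with errors at most $\delta/2$. Mix its profile into $x^*$, with weight a small multiple of $\varepsilon$. This shows that $x_\lambda-(0,4\eta\mathbf 1)\in\mathcal A$ for some $\eta=\kappa\varepsilon$.

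Let $w_k=(\tau\mathbf u_k,v_k)$ be as in the definition of $\tau$, and put $z=x_\lambda-(0,2\eta\mathbf 1)$. By convexity, $z\pm w_k/2\in\mathcal A$. Hence $\mathcal A$ contains the $K+1$ points

$$z-\frac1{2K}\sum_kw_k,\qquad z+\frac{w_j}{2K}\quad(1\le j\le K).$$

Their mean is $z$. Their count coordinates are the required $n^j$, which lie between $s/(2\lambda)$ and $2s/\lambda$. It remains to realize each such point $(n,e)$ by a test of depth $C\ln(1/\eta)$, with counts exactly $n$ and errors at most $e+\eta\mathbf 1$.

Start from a finite test with profile at most $(n,e)+\eta^2\mathbf 1$. Once it has made $R$ inspections of type $k$, estimate $p(H,k,\cdot)$ from them by maximum likelihood over $\mathcal H$. Simulate all further type-$k$ outcomes from this estimate. The new test makes at most $KR$ real inspections.

To compare the two tests, draw the first $R$ outcomes of every type in advance. Under each label, all $K$ estimated laws are correct except with probability $Ce^{-\kappa R}$. When they are correct, the simulated outcomes can be coupled to equal the real ones. So the profile increases by at most $CRe^{-\kappa R}$ in each coordinate. This is at most $\eta^2$ for $R=\lceil C\ln(1/\eta)\rceil$.

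Next, replace the test by a blind guess with probability $C\eta^2$, which brings the mean counts below $n$. Add a bounded random number of ignored inspections to make them exactly $n$. The errors are now at most $e+C\eta^2\mathbf 1\le e+\eta\mathbf 1$. ∎

## Appendix B. A Policy for Every Tolerance

**Proposition B.1.** *For small $\varepsilon$, there is a $\delta$-accurate policy that never holds more than $C\ln^8(1/\varepsilon)/\tau$ jobs.*

*Proof.* Take the tests and the depth $M$ from Lemma 5.2, and put

$$\Lambda=\ln(1/\varepsilon),\qquad\ell=2\lceil\Lambda^7/\tau\rceil,\qquad D=M\ell,\qquad R=\lceil\Lambda^{10}/\tau^2\rceil .$$

For $b\in\mathbb R^K$, let $\beta(b)\in\mathbb R^{K+1}$ solve $\sum_j\beta_j=0$ and $\sum_j\beta_jn^j=b$. This map is linear, and $|\beta(b)|\le C|b|/\tau$ in the maximum norm.

*Timetable.* Split the jobs into consecutive blocks of $\lceil\varepsilon^{-3}\rceil$ jobs, except that the length of the first block is uniform between $1$ and that number. Within a block, number the jobs from $1$, and call the arrival of job $i$ *epoch $i$*.

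Job $i$ requests its $(r+1)$th inspection, if there is one, at epoch $i+r\ell$. It leaves at epoch $i+D$. At each ring, an expert takes the oldest waiting request of her type, or a vacation if there is none.

If a request is unfinished after $\ell$ epochs, the block *fails*, and its present and future jobs are released with guesses. Jobs still present when the next block starts are also released with guesses, and their requests are deleted. Thus $Q\le D+1$ at all times, which is the required bound.

*Choice of tests.* Job $i$ undergoes $T_j$ with probability $1/(K+1)+\beta_j(b_i)$, where $b_i$ is defined recursively. Let $N_i$ be the count vector of job $i$, and let $S_i$ count the rings between epochs $i$ and $i+1$. Put

$$\xi_i=N_i-S_i-b_i,\qquad\tilde b_i=-\frac1R\sum_{l=i-D-R}^{i-D-1}\xi_l,$$

with $\xi_l=0$ for $l\le0$. Set $b_i=\tilde b_i$ if $|\beta(\tilde b_i)|\le\Lambda^{-3}$, and $b_i=0$ otherwise. Unless the block has failed, $b_i$ is known at epoch $i$.

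We analyze an ideal block in which outcomes are revealed on time whether or not the inspections have finished. It agrees with the real block until the first failure.

*Ideal errors.* The $S_i$ are i.i.d., with mean $s/\lambda$ and geometric coordinates. Given the complete tests of earlier jobs and $S_1,\dots,S_{i-1}$, the mean of $N_i$ is $s/\lambda+b_i$. So the $\xi_i$ are martingale differences.

Take deterministic weights $w_l\in[0,1]$ supported on at most $L$ indices, where $L\ge\Lambda$. Azuma's inequality for the $N_i$ and Bernstein's inequality for the $S_i$ give

$$\mathbb P\Big(\Big|\sum_l w_l\xi_l\Big|>C\Lambda^{3/2}\sqrt L\Big)\le\varepsilon^{12},\qquad\mathbb E\Big|\sum_l w_l\xi_l\Big|^2\le C\Lambda^2L.\tag{10}$$

Hence $|\beta(\tilde b_i)|\le C\Lambda^{-7/2}$, and so $b_i=\tilde b_i$, except with probability $\varepsilon^{12}$. Also $\mathbb E\,\beta(\tilde b_i)=0$ and $\mathbb E|\beta(\tilde b_i)|^2\le1$. By Cauchy–Schwarz, $|\mathbb E\,\beta(b_i)|\le\varepsilon^6$. The ideal error vector of every job is therefore at most $\delta-\kappa\varepsilon\mathbf 1+C\varepsilon^6\mathbf 1$.

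*Failures.* By a union bound over $O(M\varepsilon^{-3})$ events, the following three estimates hold throughout the block with probability $1-o(\varepsilon)$.

1. Put $Y_i=\sum_{l\le i}(N_l-S_l)$. When every $b_l$ equals $\tilde b_l$, we have $Y_i=\sum_{l\le i}(\xi_l+\tilde b_l)$. This is a combination of the last $D+R$ variables $\xi_l$, with deterministic weights in $[0,1]$. By Eq. (10),
$$|Y_i|\le C\Lambda^{3/2}\sqrt{D+R}=o(\ell).$$

2. Let $U_i$ count the inspections of jobs $1,\dots,i$ that are requested after epoch $i$. Let $I_{l,r}$ be the unit vector of the type of job $l$'s $(r+1)$th inspection, or zero if there is none. Then
$$U_i=\sum_{r<M}\ \sum_{\max(0,\,i-r\ell)<l\le i}I_{l,r}.$$
The conditional mean of $I_{l,r}$ is $\bar I_r+O(\Lambda^{-3})$, where $\bar I_r$ is its mean under a uniformly chosen test. By Azuma's inequality,
$$U_i=\sum_{r<M}\min(i,r\ell)\,\bar I_r+O\big(M^2\ell\Lambda^{-3}+M\sqrt{D\Lambda}\big).$$
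The first term is nondecreasing in $i$, and the second is $o(\ell)$.

3. Every stretch of $\ell/2$ interarrival times that starts at an epoch of the block contains a ring of each expert, and at least $s_k\ell/(4\lambda)$ rings of each type $k$.

For $i'\le i$, the requests made at epochs $i'+1,\dots,i$, minus $S_{i'+1}+\dots+S_i$, equal

$$(Y_i-Y_{i'})-(U_i-U_{i'}).$$

By the first two estimates, this is at most $o(\ell)$ in every coordinate. By Lindley's recursion, its maximum over $i'$ is the backlog just before epoch $i+1$. Each epoch adds at most $M=o(\ell)$ requests. By the third estimate, every request therefore starts within $\ell/2$ epochs and finishes within $\ell$. So the block fails with probability $o(\varepsilon)$.

Because the first block has a random length, any given job is among the last $D+1$ of its block with probability at most $(D+1)\varepsilon^3$. This is $o(\varepsilon)$, since $\tau\ge\kappa\varepsilon$. Guesses thus add $o(\varepsilon)$ to each conditional error probability, and the margin $\kappa\varepsilon$ absorbs them. ∎
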